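\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wC}{\widetilde{C}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The Riemann--Roch problem on special rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix linear forms in $\K[x,y,z]$ and raise them to powers that depend linearly on parameters. The Hilbert function of the resulting ideal is the dimension of a linear system on a blow-up of $\PP^2$. Inside the big cone, this dimension is piecewise quadratic up to a bounded term. We determine exactly which bounded terms occur: they are the upper semicontinuous functions on commutative algebraic groups, evaluated along finitely generated subgroups. Every such function is realized by nef and big divisors on a blow-up of $\PP^2$ at distinct points, in every characteristic. This gives a converse to the theorem of Cutkosky and Srinivas on Zariski's Riemann--Roch problem. It follows that formulas like those Schenck found for the Postnikov--Shapiro ideals exist for all point sets only over $\overline{\mathbb F}_p$. In characteristic zero, any such function measures the difference between the Hilbert series of two families of ideals generated by powers of linear forms.
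\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field, $R=\K[x,y,z]$, and $\N=\{0,1,2,\ldots\}$. A {\em linear family} of ideals is a family
$$J_n=\langle \ell_1^{\phi_1(n)},\ldots,\ell_r^{\phi_r(n)}\rangle,\qquad n\in\N^k,$$
where the $\ell_i$ are fixed, pairwise independent linear forms and the $\phi_i$ are affine-linear functions with positive integer values.

In \cite{sch}, Schenck computed the Hilbert series $P(R/J_n,t)$ for the families of Postnikov and Shapiro \cite{ps}, whose linear forms are the seven subset sums of $x,y,z$. He passed to a divisor $D$ on a blow-up of $\PP^2$, removed negative curves until $D$ was nef, and applied Harbourne's theorem \cite{h} that a nef divisor on a rational surface with $K^2>0$ has $h^1=0$. This works for any eight linear forms; see also Sturmfels and Xu \cite{sx}. We ask what the answer looks like for arbitrary linear forms, where the last step is no longer available.

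Call $e:\N^k\to\N$ a {\em jump function} if
$$e(n)=\psi(n_1\gamma_1+\cdots+n_k\gamma_k)$$
for some connected commutative algebraic group $G$ over $\K$, points $\gamma_i\in G(\K)$, and Zariski upper semicontinuous function $\psi:G(\K)\to\N$. Such a function is bounded. A {\em linear set} is a subset $\{u+m_1v_1+\cdots+m_sv_s : m\in\N^s\}$ of $\N^k$, with the $v_i$ linearly independent.

\begin{thm}\label{direct}
Let $X$ be a smooth projective surface, $D_0$ a divisor, and $D_1,\ldots,D_k$ big divisors. Put $D(n)=D_0+\sum n_iD_i$.
\begin{enumerate}
\item[(a)] $\N^k$ is a finite disjoint union of linear sets, on each of which $h^0(D(n))$ is a polynomial of degree at most two in $m$, plus a jump function of $m$.
\item[(b)] If $D_1,\ldots,D_k$ are also nef, then $h^1(D(n))$ agrees with a jump function when all $n_i$ are large.
\end{enumerate}
\end{thm}

Our main result is that there is no further constraint, even on a blow-up of the plane.

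\begin{thm}\label{converse}
Let $e:\N^k\to\N$ be any jump function.
\begin{enumerate}
\item[(a)] There are a blow-up of $\PP^2$ at distinct points and nef and big divisors $D_0,\ldots,D_k$ on it with
$$h^1(D_0+n_1D_1+\cdots+n_kD_k)=e(n)\quad\text{for all }n\in\N^k.$$
\item[(b)] If $\K$ is not algebraic over a finite field, there are a blow-up of $\PP^2$ at distinct points, nef and big divisors $D_1,\ldots,D_k$ on it, and a constant $c$ with
$$h^1(n_1D_1+\cdots+n_kD_k)=c+e(n)\quad\text{whenever }\textstyle\sum n_i\ge2.$$
\end{enumerate}
\end{thm}

Schenck's theorem is an identity between the Hilbert series of two families of ideals. Identities of this kind can fail on the support of any jump function:

\begin{thm}\label{series}
If $\operatorname{char}\K=0$ and $e$ is a jump function, there are linear families $J_n\subseteq J'_n$ and an affine-linear function $j(n)$ with
$$P(R/J_n,t)-P(R/J'_n,t)=e(n)\,t^{j(n)}\quad\text{for all }n\in\N^k.$$
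\end{thm}

For one divisor, the problem goes back to Zariski \cite{z}. He showed that for $D$ effective, $h^0(nD)$ is a polynomial plus a bounded function, and asked whether that function is eventually periodic. Cutkosky and Srinivas \cite{cs} proved that it is in characteristic zero, and found a counterexample in characteristic $p$. Cutkosky, Herzog and Reguera \cite{chr} treated several divisors on the resolution of a singularity. They proved that the generating series is rational when the characteristic is zero and $\Pic^0$ is semi-abelian, and gave irrational examples when either hypothesis fails. A manuscript of Li on cohomology jumps on rational surfaces is listed as in preparation in arXiv:2612.47723; we have not seen it.

The idea of reading the bounded term on the Picard group of a contracted curve is due to \cite{cs} and \cite{chr}. Theorem \ref{direct} combines it with the chamber decomposition of Bauer, K\"uronya and Szemberg \cite{bks}. The new results are Theorems \ref{converse} and \ref{series}, which replace isolated examples by a classification. They concern special points and big divisors. They do not bear on the Segre--Harbourne--Gimigliano--Hirschowitz conjecture for general points, or on Nagata's conjecture, recently proved in \cite{o}.

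To prove Theorem \ref{converse}, we first replace $G$ by the Jacobian of a singular plane curve. A Fourier--Mukai transform from the compactified Jacobian gives a vector bundle on the curve whose cohomology jumps exactly as $\psi$ does, and a spectral cover turns it into a line bundle. We then place the spectral curve on a rational surface, and blow up points on it in such a way that the curve carries all the higher cohomology.

\section{From linear forms to divisors}

Assume in this section that $\operatorname{char}\K=0$. Let $p_i\in\PP^2$ be the point whose coordinates are the coefficients of $\ell_i$. Let $X$ be the blow-up of the $p_i$, with exceptional curves $E_i$, and let $E_0$ be the pullback of a line.

\begin{thm}[Emsalem and Iarrobino \cite{ei}]\label{ei}
Let $J=\langle\ell_1^{\phi_1},\ldots,\ell_r^{\phi_r}\rangle$. Under the differentiation pairing, the orthogonal complement of $J_j$ is the space of forms of degree $j$ with multiplicity at least $j-\phi_i+1$ at each $p_i$. Hence
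$$\dim_\K(R/J)_j=h^0\Big(jE_0-\sum(j-\phi_i+1)E_i\Big).$$
\end{thm}

A negative multiplicity imposes no condition and does not change $h^0$. If no multiplicity is negative, Riemann--Roch shows that $h^1$ of this divisor is the number of independent syzygies of degree $j$ on the $\ell_i^{\phi_i}$.

For a linear family, the divisor is an affine-linear function of $(j,n)$. So Theorem \ref{direct} describes the Hilbert function on every rational polyhedral cone of pairs $(j,n)$ whose nonzero directions give big classes.

\section{Zariski decomposition and the shape of the answer}

We use Fujita's vanishing theorem \cite{f}, which holds in all characteristics: given a divisor $B$ and an ample divisor $A$, there is a $t_0$ such that $H^i(B+tA+N)=0$ for all $i>0$, all $t\ge t_0$ and all nef $N$.

\begin{proof}[Proof of Theorem \ref{direct}(b)]
Put $P=D_1+\cdots+D_k$. Since $P$ is nef and big, the curves orthogonal to $P$ are finite in number and have negative definite intersection matrix. Choose an effective divisor $F$ supported on them and negative on each of them; take $F=0$ if there are none. By Nakai's criterion, $aP-F$ is ample for some $a$. By Fujita's theorem there is a $t>0$ such that
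$$D(n)-tF=D_0+t(aP-F)+\sum(n_i-ta)D_i$$
has no higher cohomology when all $n_i\ge ta$. For these $n$,
$$H^2(D(n))=0,\qquad H^1(D(n))\simeq H^1(tF,\OO_{tF}(D(n))).$$

The line bundles on $tF$ of degree zero on every component form a connected commutative algebraic group $G=\Pic^0(tF)$; see \cite[\S9.2]{blr}. It contains $\gamma_i=\OO_{tF}(D_i)$ for $i\ge1$. The function $\psi(\gamma)=h^1(\OO_{tF}(D_0)\otimes\gamma)$ is upper semicontinuous, and the result follows.
\end{proof}

Let $S$ be a finite set of irreducible curves with negative definite intersection matrix. For a real divisor $\Delta$, let $N_S(\Delta)$ be the unique combination of curves in $S$ with $N_S(\Delta)\cdot C=\Delta\cdot C$ for all $C\in S$.

\begin{lemma}\label{fixed}
If $\Delta$ is effective, then $N_S(\Delta)\le\Delta$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_S+\Delta'$, where $\Delta_S$ is supported on $S$ and $\Delta'$ has no component in $S$. Then $N_S(\Delta)=\Delta_S+N_S(\Delta')$, and $N_S(\Delta')$ meets each curve of $S$ non-negatively. Write $N_S(\Delta')=U-V$ with $U,V$ effective and without common components. Then $0\le(U-V)\cdot U\le U^2$, so $U=0$.
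\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}(a)]
Choose effective $\mathbb Q$-divisors equivalent to $D_1,\ldots,D_k$, and let $\mathcal C$ be the set of their components. For $v\in\mathbb R^k_{\ge0}$ put $D_v=\sum v_iD_i$. For each negative definite $S\subseteq\mathcal C$, including the empty set, let
$$\sigma_S=\{v\ge0 : N_S(D_v)\ge0,\ (D_v-N_S(D_v))\cdot C\ge0\text{ for all }C\in\mathcal C\}.$$
These are rational polyhedral cones, and they cover the orthant because Zariski decompositions exist. For $v\in\sigma_S$, Lemma \ref{fixed} shows that $D_v-N_S(D_v)$ is equivalent to an effective divisor supported on $\mathcal C$, so it is nef. If $v$ is rational and nonzero it is also big, since by the same lemma its integral multiples have as many sections as those of $D_v$.

Subdivide the orthant by a unimodular fan, each cone of which lies in some $\sigma_S$. The lattice points in the relative interiors of the cones partition $\N^k$ into linear sets. After splitting these into congruence classes, we need only treat a linear set $u+\sum\N v_i$ with all $v_i$ in one $\sigma_S$ and all $N_i=N_S(D_{v_i})$ integral. Put $P_i=D_{v_i}-N_i$ and $B=D(u)$.

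Choose $c\in\N$ so that no coefficient of $N_S(B)$ is less than $-c$. By Lemma \ref{fixed}, each member of $|B+\sum m_iD_{v_i}|$ is at least $N_S(B)+\sum m_iN_i$. When all $m_i\ge c$, it therefore contains $\sum(m_i-c)N_i$. Thus
$$h^0\Big(B+\sum m_iD_{v_i}\Big)=h^0\Big(B+c\sum N_i+\sum m_iP_i\Big).$$
By the proof of (b), there is a $c'$ such that the right side is the Euler characteristic plus a jump function when all $m_i\ge c'$. These $m$ form a linear set, and a translate of a jump function is a jump function. The remaining $m$ form finitely many disjoint linear sets, each generated by a proper subset of the $v_i$. We conclude by induction on the number of generators.
\end{proof}

\section{Jump loci on singular curves}

A curve has {\em planar singularities} if its embedding dimension is at most two at every point. Its dualizing sheaf $\omega$ is then invertible. For line bundles $\gamma_i$ we write $\gamma^n=\bigotimes\gamma_i^{n_i}$. The goal of this section is:

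\begin{thm}\label{curve}
For every jump function $e$, there are an integral projective curve $C$ with planar singularities, line bundles $\gamma_1,\ldots,\gamma_k$ of degree zero, and a line bundle $L$ with $\chi(L)\ge2$, such that
$$h^1(C,L\otimes\gamma^n)=e(n)\quad\text{for all }n\in\N^k.$$
If $\K$ is not algebraic over a finite field, we may also take $\gamma^n$ to be nontrivial for all $n\ne0$.
\end{thm}

\begin{lemma}\label{group}
In the definition of a jump function, one may take $G=\Pic^0(C_0)$ for an integral plane curve $C_0$. If $\K$ is not algebraic over a finite field, one may also assume that $\sum n_i\gamma_i$ has infinite order for all nonzero $n\in\N^k$.
\end{lemma}

\begin{proof}
Replace $G$ by $G\times\mathbb G_m$ and $\gamma_i$ by $(\gamma_i,\tau)$, where $\tau$ has infinite order if $\K$ contains such an element. Choose an irreducible curve in $G$ through $0,\gamma_1,\ldots,\gamma_k$. Let $\Gamma$ be its smooth projective model, with points $x_0,x_1,\ldots,x_k$ above these elements.

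By Rosenlicht's theorem \cite[Ch.~I, Theorems 1 and 2]{se}, the rational map $\Gamma\dashrightarrow G$ is induced by a homomorphism from a generalized Jacobian. That is, there are an integral projective curve $\Gamma'$ with normalization $\Gamma$, smooth at the $x_i$, and a homomorphism $\Pic^0(\Gamma')\to G$ sending $x_i-x_0$ to $\gamma_i$.

Project $\Gamma'$ birationally onto a plane curve $C_0$. The pullback $\Pic^0(C_0)\to\Pic^0(\Gamma')$ is surjective, since the sheaves of units differ at only finitely many points. Now lift the $\gamma_i$ to $\Pic^0(C_0)$ and pull back $\psi$.
\end{proof}

Fix such a curve $C_0$ and put $G=\Pic^0(C_0)$. The next lemma is the key step. For smooth curves, the use of the Fourier--Mukai transform \cite{m} to produce bundles with unexpected cohomology is due to Raynaud \cite{r}.

\begin{lemma}\label{sheaf}
For every closed subset $V\subseteq G$ there is a coherent sheaf $\mathcal E$ on $C_0$ such that, for $a\in G$,
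$$h^1(\mathcal E\otimes a^{-1})=\begin{cases}1&\text{if }a\in V,\\0&\text{if }a\notin V.\end{cases}$$
\end{lemma}

\begin{proof}
By \cite{ak}, the torsion-free sheaves on $C_0$ of rank one and Euler characteristic $\chi(\OO_{C_0})$ have a projective moduli space. It contains $G$ as an open subset and carries a flat universal sheaf. Let $W$ be the closure of $V$, with its reduced structure and an ample bundle $\OO_W(1)$. Let $\mathcal P$ be the universal sheaf on $C_0\times W$, and let $p,q$ be the projections to $C_0$ and $W$. For $a\in G$ put
$$\mathcal Q_a=\mathcal P\otimes p^*(\omega\otimes a^{-1}).$$

We claim that $R^1q_*\mathcal Q_a$ is zero if $a\notin V$, and has length one if $a\in V$. The fibers of $q$ are curves, so this sheaf commutes with base change. Its fiber at $w$ is dual to $\operatorname{Hom}(\mathcal P_w,a)$. A nonzero map $\mathcal P_w\to a$ is injective, hence an isomorphism because the Euler characteristics agree. So the fiber vanishes unless $w=a$, and then it has dimension one.

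If $a\in V$, it follows that $R^1q_*\mathcal Q_a\simeq\OO_T$ for a finite scheme $T$ supported at $a$. Suppose $T$ contains a subscheme $T'$ of length two. It corresponds to a nonzero tangent vector $\xi\in H^1(\OO_{C_0})$. The restriction of $\mathcal Q_a$ to $C_0\times T'$ is an extension of $\omega$ by $\omega$, whose connecting map $H^0(\omega)\to H^1(\omega)$ is cup product with $\xi$. By Serre duality this map is surjective, so $H^1$ of the restriction has length one. By base change it has length two. This contradiction proves the claim.

Next, there is an $N_0$, independent of $a$, such that $(q_*\mathcal Q_a)(N)$ has no higher cohomology for $N\ge N_0$. To see this, let $x$ be a smooth point of $C_0$. The sheaf $\mathcal Q_a(x)$ has no $H^1$ on any fiber of $q$, by duality and comparison of Euler characteristics. So $q_*\mathcal Q_a$ is the kernel of the map of vector bundles
$$q_*\mathcal Q_a(x)\longrightarrow\mathcal Q_a(x)|_{x\times W},$$
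and these maps are the restrictions of one map of vector bundles on $W\times G$. Stratify $G$ so that its cokernel is flat over each stratum. Over a stratum the kernel is then flat and commutes with restriction to $W\times a$. Serre vanishing in these finitely many flat families gives $N_0$.

Choose $N\ge N_0$ so large that $R^ip_*(\mathcal P\otimes q^*\OO_W(N))=0$ for $i>0$, and put
$$\mathcal E=p_*(\mathcal P\otimes q^*\OO_W(N))\otimes\omega.$$
The Leray spectral sequences of $p$ and of $q$ give
$$H^1(\mathcal E\otimes a^{-1})\simeq H^1(\mathcal Q_a\otimes q^*\OO_W(N))\simeq H^0\big((R^1q_*\mathcal Q_a)(N)\big),$$
and the claim finishes the proof.
\end{proof}

\begin{lemma}\label{bundle}
For every upper semicontinuous $\psi:G(\K)\to\N$, there is a vector bundle $\mathcal V$ on $C_0$ of rank at least two, with $\chi(\mathcal V)\ge2$, such that $h^1(\mathcal V\otimes a)=\psi(a)$ for all $a\in G$.
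\end{lemma}

\begin{proof}
The closed sets $\{a:\psi(a^{-1})\ge i\}$, $i\ge1$, are eventually empty. Apply Lemma \ref{sheaf} to each and take the direct sum. This gives a coherent sheaf $\mathcal E$ with $h^1(\mathcal E\otimes a)=\psi(a)$.

Choose an exact sequence $0\to\mathcal K\to\mathcal V_0\to\mathcal E\to0$ with $\mathcal V_0$ locally free. Let $\Sigma$ be an effective divisor supported at smooth points where $\mathcal E$ is locally free. Pushing out along $\mathcal K\to\mathcal K(\Sigma)$ gives
$$0\longrightarrow\mathcal K(\Sigma)\longrightarrow\mathcal V\longrightarrow\mathcal E\longrightarrow0.$$
Away from $\Sigma$ we have $\mathcal V=\mathcal V_0$, and near $\Sigma$ the outer terms are locally free. So $\mathcal V$ is a vector bundle.

Since $\mathcal K$ is a quotient of a sum of line bundles, $H^1(\mathcal K(\Sigma)\otimes a)=0$ for all $a\in G$ once $\deg\Sigma$ is large. Then $H^1(\mathcal V\otimes a)\simeq H^1(\mathcal E\otimes a)$. Adding line bundles of large degree to $\mathcal V$ raises its rank and Euler characteristic without changing these groups.
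\end{proof}

We pass to a line bundle by the spectral construction of \cite{bnr}.

\begin{lemma}\label{spectral}
Let $\mathcal V$ be a vector bundle of rank $\rho\ge2$ on $C_0$. There are an integral curve $C$ with planar singularities, a finite flat map $f:C\to C_0$ of degree $\rho$, and a line bundle $L$ on $C$ with $f_*L\simeq\mathcal V$.
\end{lemma}

\begin{proof}
Let $x$ be a smooth point with local parameter $u$. Let $\Xi$ be the union of the divisor $2x$ and the reduced singular locus. For a line bundle $M$ of large degree, sections of $\mathcal End(\mathcal V)\otimes M$ have arbitrary restriction to $\Xi$, and those vanishing on $\Xi$ generate the bundle away from $\Xi$.

Prescribe a matrix with distinct eigenvalues at each singular point, and the companion matrix of $\lambda^\rho-u$ on $2x$. Let $\theta$ be a general section with this restriction. The matrices without a cyclic vector have codimension three, so $\theta$ has a cyclic vector at every point of $C_0$.

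Let $C$ be the zero scheme of the characteristic polynomial of $\theta$ in the total space of $M$. It is finite and flat of degree $\rho$ over $C_0$. It is integral, because the polynomial is Eisenstein at $x$. It is \'etale over the singular points of $C_0$, and elsewhere lies on a smooth surface, so it has planar singularities.

The action of $\theta$ makes $\mathcal V$ the direct image of an $\OO_C$-module $L$. Locally on $C_0$, a cyclic vector gives a surjection $f_*\OO_C\to\mathcal V$ of bundles of rank $\rho$. This is an isomorphism, so $L$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Apply Lemmas \ref{group}, \ref{bundle} and \ref{spectral}, and pull the $\gamma_i$ back to $C$. We have $\chi(L)=\chi(\mathcal V)$ and $h^1(L\otimes f^*a)=h^1(\mathcal V\otimes a)=\psi(a)$. The norm of $f^*a$ is $a^\rho$, so $f^*a$ is nontrivial when $a$ has infinite order.
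\end{proof}

\section{Blow-ups and the converse}

\begin{lemma}\label{embed}
An integral projective curve $C$ with planar singularities embeds in a blow-up of $\PP^2$ at distinct points, as the strict transform of a plane curve.
\end{lemma}

\begin{proof}
Take a line bundle whose sections have arbitrary restriction to every subscheme of length at most four. Three general sections have no common zero, and so give a map to $\PP^2$. Each event below imposes more conditions on the sections than it has parameters, so it does not occur.
\begin{center}
\begin{tabular}{lcc}
 & conditions & parameters\\
tangent map not injective at a singular point & 1 & 0\\
tangent map not injective at a smooth point & 2 & 1\\
a singular point identified with another point & 2 & 1\\
two smooth points identified, with equal tangents & 3 & 2\\
three points identified & 4 & 3
\end{tabular}
\end{center}
Identifying two smooth points imposes two conditions and has two parameters. So the map is an embedding, except that it creates finitely many ordinary nodes. Blow these up.
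\end{proof}

Let $C$ be a reduced curve on a smooth projective surface $Y$, and let $A$ be a divisor such that:
\begin{enumerate}
\item[(i)] $A$ and $A-C$ are ample, and $sA-tC$ has no higher cohomology for $s\ge t\ge1$;
\item[(ii)] on each component of $C$, the degree of $A-C$ exceeds that of $\omega_C$.
\end{enumerate}
By Fujita's theorem, every large multiple of an ample divisor has these properties.

Let $Z_0,\ldots,Z_k$ be disjoint finite sets of smooth points of $C$, and let $X\to Y$ be their blow-up. Write $F_i$ for the sum of the exceptional curves over $Z_i$, and $\wC=C-\sum F_i$ for the strict transform, which we identify with $C$. Put
$$M_i=A-F_i,\qquad L_i=M_i|_{\wC}=\OO_C(A-Z_i).$$

\begin{prop}\label{horace}
If $L_i$ is nef, then $M_i$ is nef and big. Let $M=\sum_{i=0}^kn_iM_i$, where the $n_i\in\N$ are not all zero and $L_i$ is nef whenever $n_i\ge2$. Then $M-\wC$ has no higher cohomology. In particular $H^0(M)\to H^0(M|_{\wC})$ is surjective, $H^2(M)=0$, and
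$$H^1(X,M)\simeq H^1\Big(C,\bigotimes L_i^{n_i}\Big).$$
\end{prop}

\begin{proof}
We have $M_i=(A-C)+\wC+\sum_{l\ne i}F_l$. The first term is nef and big. The other terms are effective, and if $L_i$ is nef then $M_i$ meets their components non-negatively. This proves the first statement.

Put $s=\sum n_i$, $T=\max n_i$, and
$$B_t=sA-tC-\sum\max\{n_i-t,0\}F_i,\qquad 0\le t\le T.$$
Then $B_0=M$, and for $t<T$,
$$B_t-\wC=B_{t+1}+\sum_{n_i\le t}F_i.$$
This divisor has degree $-1$ on each exceptional curve in the last sum. So $B_t-\wC$ and $B_{t+1}$ have the same cohomology.

The restriction of $B_t$ to $\wC$ is
$$\OO_C\Big(\sum\min\{n_i,t\}A-tC\Big)\otimes\bigotimes L_i^{\max\{n_i-t,0\}}.$$
For $1\le t\le T$ we have $\sum\min\{n_i,t\}\ge t$, and every $L_i$ that appears is nef. So on each component this bundle has degree at least that of $A-C$. By (ii) and duality it has no $H^1$.

Finally, $B_T=sA-TC$ has no higher cohomology by (i). By descending induction, neither does $B_1$.
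\end{proof}

For the rest of the section, fix a jump function $e$ and take $C,L,\gamma_i$ from Theorem \ref{curve}. Let $g$ be the arithmetic genus of $C$. Since $\chi(L)\ge2$, we have $\deg L>g$. Let $Y$ be the surface of Lemma \ref{embed}, blown up at one more general point $o$.

Take $A$ so large that (i) and (ii) hold, and that $\OO_C(A)\otimes L_i^{-1}$ is very ample for each $L_i$ prescribed below. We realize $L_i$ by choosing $Z_i$ to be a general member of this system. The $Z_i$ are then reduced and disjoint, and avoid the singular points of $C$ and the exceptional curves of $Y$. So $X$ is a blow-up of $\PP^2$ at distinct points.

\begin{proof}[Proof of Theorem \ref{converse}(a)]
Prescribe $L_0=L$ and $L_i=\gamma_i$ for $i\ge1$. Put $D_i=M_i$, and apply Proposition \ref{horace} with $n_0=1$.
\end{proof}

To remove $D_0$, we arrange for $L$ to come from the conormal bundle of the contracted curve.

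\begin{proof}[Proof of Theorem \ref{converse}(b)]
Prescribe $L_i=L\otimes\gamma_i$ for $i\ge1$. Let $\Phi$ be the class on $Y$ of the lines through $o$. Take general members $\Phi_1,\ldots,\Phi_N$ of $|\Phi|$; they are disjoint smooth rational curves that meet $C$. For $N$ large we may take $Z_0$ to be a general member of
$$|L\otimes\OO_C(C+N\Phi-Z_1-\cdots-Z_k)|.$$
Blow up the $Z_i$, and also $(A+C)\cdot\Phi$ general points on each $\Phi_l$. The extra blow-ups do not affect the cohomology of divisors pulled back from $X$. Let $\Gamma=\wC+\sum\widetilde\Phi_l$ be the strict transform of $C+\sum\Phi_l$. By construction,
$$\OO_{\wC}(-\Gamma)\simeq L,\qquad -\Gamma\cdot\widetilde\Phi_l=A\cdot\Phi.$$
Put $D_i=M_i+\Gamma$ for $i\ge1$. This divisor restricts to $\gamma_i$ on $\wC$, and has degree zero on each $\widetilde\Phi_l$. Since $M_i$ is nef and big, so is $D_i$.

Let $D=\sum n_iD_i$ with $s=\sum n_i\ge2$, and put $\mathcal M_t=\OO_\Gamma(D-t\Gamma)$. There is an exact sequence
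$$0\longrightarrow\bigoplus_l\OO_{\PP^1}\big((tA-C)\cdot\Phi\big)\longrightarrow\mathcal M_t\longrightarrow L^t\otimes\gamma^n\longrightarrow0.$$
For $t=0$ the outer terms have no sections, because $C\cdot\Phi>0$ and $\gamma^n$ is nontrivial. So $h^0(\mathcal M_0)=0$ and $h^1(\mathcal M_0)=-\chi(\OO_\Gamma)$. For $t\ge1$ the left term has no $H^1$. Hence $h^1(\mathcal M_1)=e(n)$, and $h^1(\mathcal M_t)=0$ for $t\ge2$ because $\deg L>g$.

By Proposition \ref{horace}, the divisor $D-s\Gamma=\sum n_iM_i$ has $H^2=0$ and $H^1\simeq H^1(L^s\otimes\gamma^n)=0$. Adding back copies of $\Gamma$, we find that $D-2\Gamma$ has no higher cohomology. Then $h^1(D-\Gamma)=e(n)$ and $h^2(D-\Gamma)=0$. Since $h^0(\mathcal M_0)=0$, the last step gives
$$h^1(D)=e(n)-\chi(\OO_\Gamma).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Prescribe $L_0=\omega_C\otimes L^{-1}$ and $L_i=\gamma_i^{-1}$ for $i\ge1$. Write
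$$D=M_0+\sum_{i\ge1}n_iM_i=jE_0-\sum a_pE_p,$$
where $p$ runs over all the points of $\PP^2$ that were blown up. The integers $j$ and $a_p$ are affine-linear in $n$, and $0\le a_p\le j$. Write $\ell_p$ for the linear form dual to $p$, and put $J_n=\langle\ell_p^{\,j-a_p+1}\rangle$. By Theorem \ref{ei}, the orthogonal complement of $J_n$ in degree $j$ is $H^0(D)$.

Choose a set $Z'$ of more than $\deg L_0$ further general points of $C$, and put
$$J'_n=J_n+\langle\ell_p^{\,j} : p\in Z'\rangle.$$
A section of $D$ that vanishes on $Z'$ vanishes on $\wC$. So the complement of $J'_n$ in degree $j$ is $H^0(D-\wC)$. By Proposition \ref{horace} and Serre duality,
$$\dim_\K(J'_n/J_n)_j=h^0(\omega_C\otimes L^{-1}\otimes\gamma^{-n})=e(n).$$

Since $J'_n/J_n$ is generated in degree $j$, it remains to show that it vanishes in degree $j+1$. In that degree the complement of $J_n$ is $H^0(D^+)$, where
$$D^+=D+E_0-\sum E_p=D-K_X-2E_0.$$
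By adjunction,
$$(D^+-\wC)\cdot\wC=-\deg L-2E_0\cdot\wC<0.$$
Also $\wC^2\le C^2-|Z_1|=(C-A)\cdot C<0$, so $D^+\cdot\wC<0$. Thus $2\wC$ is in the fixed part of $|D^+|$. Every form in $H^0(D^+)$ is therefore singular at each point of $Z'$, and so is orthogonal to $J'_n$ by Theorem \ref{ei}.
\end{proof}

\section{Consequences, an example and a question}

We begin with Zariski's problem.

\begin{corollary}
Let $\operatorname{char}\K=0$, and let $\lambda:\N\to\mathbb Z$ be any periodic function. There are a nef and big divisor $D$ on a blow-up of $\PP^2$ and a quadratic polynomial $Q$ with $h^0(nD)=Q(n)+\lambda(n)$ for all $n\ge2$.
\end{corollary}

\begin{proof}
After adding a constant, $\lambda$ is a jump function: take $G=\mathbb G_m$, let $\gamma$ be a root of unity, and let $\psi$ have finite support. Apply Theorem \ref{converse}(b) and Riemann--Roch.
\end{proof}

Call a function on $\N^k$ {\em piecewise polynomial} if $\N^k$ is a finite union of linear sets on each of which it is a polynomial. This allows congruence conditions, and includes the formulas of \cite{sch} and \cite{sx}.

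\begin{corollary}
The function $h^0(D_0+\sum n_iD_i)$ is piecewise polynomial for every blow-up of $\PP^2_\K$, every $D_0$ and all big $D_1,\ldots,D_k$ if and only if $\K=\overline{\mathbb F}_p$ for some $p$.
\end{corollary}

\begin{proof}
Over $\overline{\mathbb F}_p$ every point of an algebraic group has finite order. So jump functions are periodic, and Theorem \ref{direct}(a) applies.

In characteristic zero, the indicator function of $\{n_2=n_1^2\}$ is a jump function for $G=\mathbb G_a^2$. If $\K$ has characteristic $p$ and contains a transcendental element $\tau$, we use Lech's example \cite{l}. The set of $n$ with $\tau^n+(1-\tau)^n=1$ consists of the powers of $p$, and its indicator function is a jump function for $G=\mathbb G_m^2$.

Both sets are infinite and contain no infinite arithmetic progression. A bounded polynomial on a linear set is constant, so neither indicator function is piecewise polynomial. Apply Theorem \ref{converse}(a).
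\end{proof}

\begin{corollary}
There are linear families $J_n,J'_n$ over $\overline{\mathbb Q}$ for which no algorithm decides, given $n_1$, whether $P(R/J_n,t)=P(R/J'_n,t)$ for all $n_2,\ldots,n_k$.
\end{corollary}

\begin{proof}
By the solution of Hilbert's tenth problem \cite{mat}, there is an integer polynomial whose zero set in $\N^k$ has nonrecursive projection to the first coordinate. The indicator function of the zero set is a jump function for $\mathbb G_a^k$. Apply Theorem \ref{series}.
\end{proof}

Such behavior already occurs for points on five of the six lines that give the $-2$ curves of Schenck's surface.

\begin{example}
Let $\operatorname{char}\K=0$. In $Y=\PP^1\times\PP^1$, let $C$ be the union of the lines $x=0$, $x=1$, $y=0$, $y=1$ and $x=y$. It has type $(3,3)$ and arithmetic genus four, with two nodes and two triple points.

For $(w,w',t_0,t_1)\in\mathbb G_m^2\times\mathbb G_a^2$ define a line bundle on $C$ as follows. A local section consists of functions $h_i$ on $y=i$, $v_i$ on $x=i$, and $\delta$ on the diagonal, such that
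$$v_1(0)=w\,h_0(1),\qquad v_0(1)=w'h_1(0),$$
and, for $i=0,1$,
$$h_i(i)=v_i(i)=\delta(i),\qquad \delta'(i)-h_i'(i)-v_i'(i)=t_i\,\delta(i).$$
This defines a homomorphism to $\Pic^0(C)$.

Twist by $\OO(0,1)$. The result has degree three, so $h^0=h^1$. A global section has $h_i=c_i$ constant and $v_i,\delta$ linear, and the conditions become
$$(1-w')c_1=t_0c_0,\qquad (w-1)c_0=t_1c_1.$$
Let $L_0$ be the twisted bundle with parameters $(1,2,-2,2)$. Let $L_1,L_2,L_3$ be the untwisted bundles with parameters $(1,1,-1,0)$, $(1,1,0,1)$ and $(2,1,0,0)$.

The divisor $A$ of type $(5,5)$ satisfies (i) and (ii). A section of $\OO_C(A)\otimes L_i^{-1}$ is a tuple of polynomials, each allowed degree at least four, constrained only in their values and first derivatives at $0$ and $1$. So general sections give disjoint sets $Z_i$ of smooth points, $117$ in all. By Proposition \ref{horace}, the nef and big divisor $M_0+n_1M_1+n_2M_2+n_3M_3$ is special if and only if
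$$(n_1+2)(n_2+2)=2^{n_3}-1.$$
Thus for $p\ge2$, the number $2^p-1$ is prime exactly when no divisor with $n_3=p$ is special.
\end{example}

By Harbourne's theorem, only the zero function occurs in Theorem \ref{converse}(a) when at most eight points are blown up. What is the least number of points for which a jump function that is not piecewise polynomial occurs?

\end{document}
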